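\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cvn}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\FillVol}{FillVol}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\per}{per}
\newcommand{\fh}{\mathfrak h}
\newcommand{\nn}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\long\def\Restate#1#2{\medskip\par\noindent
{\bf Theorem \ref{#1}.} {\it #2}\par\medskip}

\begin{document}

\title{Round and unfolded partitions of simplicial spheres}
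\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Behrstock and Dru\c{t}u on
partitions of simplicial spheres into round pieces. The proof repeatedly
cuts off a smallest ball of low density, and uses neither a covering lemma
nor a separate estimate of the filling radius. The pieces come out both
round and unfolded, and their total volume is at most $1+\varepsilon$ times
that of the sphere. The Federer--Fleming inequality for combable groups and
the reduction of filling estimates to round unfolded spheres follow
directly. One clause of the original statement, on the position of
collapsed simplices, turns out to fail in $\R^N$; we prove the theorem with
this clause corrected.
\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric function $\Iso_k$ of a highly connected complex records
how much volume is needed to extend a $k$--sphere of given volume over a
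ball. For loops, a bound on length is also a bound on diameter, so coning
along a combing gives a quadratic inequality at once. From dimension two
onwards a sphere of small volume can be very long, and it must be cut into
better shaped pieces before it is coned off.

Behrstock and Dru\c{t}u \cite{BD1} did this for simplicial spheres, the
setting suited to finitely generated groups. They call a $k$--sphere $\fh$
\emph{$\eta$--round} if $\diam\fh\le\eta\Vol(\fh)^{1/k}$. They call it
\emph{unfolded} if, roughly, its parts $\fh(v,r)$ of radius $r$ have volume
at least a fixed multiple of $r^k$. A \emph{partition} of $\fh$ divides the
ball that is to be mapped into regions, and the maps on the boundaries of
these regions are its \emph{contours}. The \emph{support} of $\fh$ is the
image of its non-collapsed $k$--simplices, the ones that count towards its
volume.

\emph{Everywhere below, $X$ is an $n$--connected simplicial complex of
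dimension $n+1$ which is the universal cover of a finite complex.}

\Restate{thm:main}{Let $2\le k\le n$. Suppose that
$\Iso_{k-1}(x)\le Bx^k$ if $k\ne3$, and that $\Iso_V(x)\le Bx^3$ for all
handlebodies $V$ if $k=3$. For each $\varepsilon>0$ there is $\eta>0$ such
that any $k$--sphere $\fh$ of positive volume has a partition into spheres
$\fh_1,\dots,\fh_m$ and hypersurfaces of volume and filling volume zero,
where
\begin{enumerate}
\item $\sum_i\Vol(\fh_i)\le(1+\varepsilon)\Vol(\fh)$;
\item $\supp\fh_i$ lies in $\nn_R(\fh)$, for
$R=\varepsilon\Vol(\fh)^{1/k}$;
\item $\diam(\supp\fh_i)\le\eta\Vol(\fh_i)^{1/k}$;
\item $\Vol(\fh_i(v,r))\ge\min\{\Vol(\fh_i),(r/\eta)^k\}$ for all $r\ge1$
and all vertices $v$ of non-collapsed chambers.
\end{enumerate}
If $k=2$, all contours are spheres lying entirely in $\nn_R(\fh)$. If
$k=2$, or if $X$ has a bounded quasi-geodesic combing, the $\fh_i$ are
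$\eta$--round.}

This is the partition theorem \cite[Theorem 4.4]{BD1}, with two
improvements and one correction. The constant in (1) was $2\cdot6^{k+1}$
there, and (4) is new. The correction concerns $k\ge3$, where \cite{BD1}
asserts (2) and (3) for entire contours, collapsed simplices included. In
that form the theorem is false, already for $k=4$ and $X=\R^N$
(Proposition~\ref{prop:example}). We therefore state (2) and (3) for
supports. We recover (3) for entire contours whenever there is a combing,
which is the case used in \cite{BD2} and in the applications below. For
$k\ge3$ without a combing we do not prove (3) for entire contours, and we
do not know whether it holds. If pseudomanifolds are admitted as contours,
no correction is needed: see Proposition~\ref{prop:dec}.

The two isoperimetric applications in \cite{BD1} follow with no loss. For
$X$ with a bounded quasi-geodesic combing, Theorem~\ref{thm:FF} gives the
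Federer--Fleming inequality $\Iso_k(x)\le B_kx^{k+1}$, and
Theorem~\ref{thm:unfolded} shows that a bound of order $x^\alpha$,
$\alpha\ge k$, need only be checked on round unfolded spheres. We do not
discuss the application to divergence.

Cutting a cycle along balls and capping the cuts is Gromov's idea
\cite{Gr}. The simplest version that we know is Wenger's \cite{We1,We2},
recently adapted to spaces with a bounded bicombing in \cite{VW}. It
assigns to each point the largest radius at which the density exceeds a
threshold, removes a fixed proportion of the volume by Vitali's covering
lemma, and iterates. The proof in \cite{BD1} follows this scheme. To reach
unfolded spheres it adds, like Wenger's thick--thin decomposition
\cite{We3,We4}, another covering argument, another iteration and a
splitting of the thick part. The small pieces so obtained need not be
unfolded.

We remove one ball at a time, and choose it at the \emph{smallest} radius,
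over all centres, at which the density falls below the threshold. All
smaller balls then have high density, so the piece is unfolded as well as
round. The inequality that makes the cap small also keeps it close to the
ball. The volume is an integer and drops at every cut, so the process
stops. This single induction, in Section~\ref{sec:partition}, replaces
Propositions 3.18, 4.2, 4.10, 4.12 and 4.13 of \cite{BD1}.

Several ingredients are borrowed. Removing balls one by one is standard in
graph partitioning \cite{Aw}, and density bounds for minimal fillings are
classical \cite{Gr,AK}. The weight that keeps our pieces near $\fh$ is a
discrete form of the volume element of the quasihyperbolic metric
\cite{GP}. The passage between cycles and spheres goes back to
\cite{Wh,BBFS,Grf}.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes
terminology. Section~\ref{sec:iso} recalls filling functions and proves the
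standard facts about them that we need. Section~\ref{sec:round} contains
the main argument and its applications, and Section~\ref{sec:example} the
counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric terminology and notation}

We give $X^{(1)}$ the path metric with edges of length one. The diameter of
a subcomplex, and the distance to it, are those of its vertex set. A
subcomplex \emph{lies in} $\nn_R(Y)$ if all its vertices are at distance
less than $R$ from $Y$. Chains are simplicial, with integer coefficients.
The \emph{mass} $|c|$ is the sum of the absolute values of the coefficients
of $c$, and $\Fill(z)$ is the least mass of a chain with boundary $z$.

A \emph{bounded quasi-geodesic combing} assigns to all vertices $x,y$ an
$(L,L)$--quasi-geodesic $q_{xy}\colon[0,T_{xy}]\to X^{(1)}$ from $x$ to
$y$, extended by constants, with
\[
\dist(q_{xy}(t),q_{xy'}(t))\le L\dist(y,y')+L\qquad\text{for all }t.
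\]
The times $T_{xy}$ for adjacent $y$ differ by a bounded amount, so
parametrizing the paths from the other end only changes $L$.

\subsection{Combinatorial terminology}

Manifolds are compact, oriented and PL triangulated, and maps from them to
$X$ are simplicial. Top-dimensional simplices are \emph{chambers}. A
\emph{gallery} is a sequence of chambers, each meeting the next in a face
of codimension one. A chamber is \emph{collapsed} by $f$ if $f$ is not
injective on it. We write $\Vol(f)$ for the number of non-collapsed
chambers, $\supp f$ for the union of their images, and $[f]$ for the image
of the fundamental chain.

\begin{cvn}
We do not distinguish a map from its \emph{refinements}, obtained by
repeating the following operations and triangulating the new cells.
\begin{itemize}
\item[(a)] Shrink a chamber, and collapse the resulting collar radially
onto the boundary of the chamber.
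\item[(b)] In dimension two, trisect all edges and divide each triangle
into a central triangle, three rectangles and three corners. Map these onto
the whole triangle, its sides and its vertices respectively.
\end{itemize}
Both operations make sense on arbitrary complexes. Neither changes the
image, the volume or the chain of a map.
\end{cvn}

\begin{defn}
A \emph{$k$--diagram} $\Gamma$ is a finite family of oriented
$k$--simplices of $X$, repetitions allowed, with a pairing of all their
$(k-1)$--faces. Paired faces must be the same simplex of $X$ with opposite
induced orientations. The members of the family are the \emph{chambers} of
$\Gamma$, and their union is $\supp\Gamma$.
\end{defn}

In other words, a diagram is a closed pseudomanifold in $X$ without
collapsed chambers. Its chambers sum to a cycle, and any family that sums
to a cycle admits a pairing. We view $\Gamma$ as a $(k+1)$--regular graph
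whose vertices are the chambers, and write $B_\Gamma(v,r)$ for its closed
balls. For $S\subset\Gamma$, let $|S|$ be the number of chambers in $S$,
let $[S]$ be their sum, and let $\per(S)$ be the number of their faces that
are paired outside $S$. Thus $|\partial[S]|\le\per(S)$.

\begin{defn}
A connected $k$--diagram $P$ is \emph{$\eta$--regular} if
$|B_P(v,s)|\ge(s/\eta)^k$ for all $v\in P$ and all real
$0\le s\le\diam P$.
\end{defn}

Taking $s=\diam P$, we see that an $\eta$--regular diagram satisfies
\begin{equation}\label{eq:round}
\diam(\supp P)\le\diam P+1\le(\eta+1)|P|^{1/k}.
\end{equation}

A map $\fh$ from a closed $k$--manifold \emph{realizes} $\Gamma$ if its
non-collapsed chambers are the chambers of $\Gamma$, and any two that are
adjacent in $\Gamma$ are joined in the domain by an edge path on which
$\fh$ is constant. This is preserved by refinement.

Every such map $\fh$ realizes a \emph{dual diagram}. Indeed, a collapsed
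chamber has either no face on which $\fh$ is injective, or exactly two,
with the same image. So from each face of a non-collapsed chamber a unique
gallery of collapsed chambers, possibly empty, leads through such faces to
another non-collapsed chamber. We pair the faces at the two ends of this
\emph{corridor}.

For a vertex $v$ of the domain, $\fh(v,r)$ denotes the union of the
chambers joined to $v$ by a gallery whose vertices are all mapped within
distance $r$ of $\fh(v)$.

\begin{lem}\label{lem:shape}
Let $k\ge2$ and let $\fh$ realize an $\eta$--regular diagram $P$. For
$r\ge1$ and $v$ a vertex of a non-collapsed chamber,
$\Vol(\fh(v,r))\ge\min\{\Vol(\fh),(r/3\eta)^k\}$.
\end{lem}

\begin{proof}
Let $\sigma\ni v$ be that chamber. A chamber at distance $j$ from $\sigma$
in $P$ is joined to $v$ by an edge path mapped within $j+1$ of $\fh(v)$.
The chambers of the domain that meet this path are connected by galleries
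and are mapped within $j+2$ of $\fh(v)$. So $\fh(v,r)$ contains $\sigma$
and $B_P(\sigma,r-2)$, hence it contains $B_P(\sigma,r/3)$.
\end{proof}

\section{Isoperimetric functions of spheres and cycles}\label{sec:iso}

\subsection{Definitions}

Let $1\le k\le n$, and let $V\subset\R^{k+1}$ be a connected
$(k+1)$--manifold with connected boundary. A \emph{hypersurface} is a map
$\fh\colon\partial V\to X$; it is a \emph{sphere} if $V$ is a ball. Its
\emph{filling volume} $\FillVol(\fh)$ is the least volume of an extension
to $V$. Fix a constant $A>0$. Then $\Iso_V(x)$ is the supremum of
$\FillVol(\fh)$ over all $\fh\colon\partial V\to X$ with
$\Vol(\fh)\le Ax^k$. When $V$ is a ball we write $\Iso_k$.

\begin{defn}
A \emph{partition} of $\fh$ is a division of $V$ into such manifolds $V_i$
with disjoint interiors, together with an extension of $\fh$ to $V$. Its
\emph{contours} are the restrictions $\fh_i$ to the $\partial V_i$.
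\end{defn}

As $X$ is $k$--connected, it is enough to give the extension on
$\bigcup\partial V_i$. Clearly $[\fh]=\sum[\fh_i]$ and
$\FillVol(\fh)\le\sum\FillVol(\fh_i)$.

\begin{defn}
A hypersurface $\fh$ is \emph{$\eta$--round} if its entire image has
diameter at most $\eta\Vol(\fh)^{1/k}$. It is
\emph{$\varepsilon$--unfolded at scale $s$} if
$\Vol(\fh(v,r))>\varepsilon r^k/(2\cdot12^k)$ for all $r\in[1,s]$ and all
vertices $v$ of non-collapsed chambers.
\end{defn}

For $k\ge2$ we name two hypotheses.
\begin{itemize}
\item[$(H_k)$] There is $B$ such that $\Iso_{k-1}(x)\le Bx^k$ if $k\ne3$,
and $\Iso_V(x)\le Bx^3$ for all handlebodies $V$ if $k=3$.
\item[$(E_k)$] There is $D$ such that $\Fill(b)\le D|b|^{k/(k-1)}$ for all
$(k-1)$--cycles $b$.
\end{itemize}

\subsection{From cycles to spheres}

The facts in this subsection are known \cite{Wh,BBFS,Grf}, and we include
their proofs. We use relative simplicial approximation \cite{Ze}: a
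continuous map from a finite complex which is simplicial on a subcomplex is
homotopic, relative to that subcomplex, to a map that is simplicial on a
subdivision leaving the subcomplex intact.

\begin{lem}\label{lem:extend}
Let $W$ be a connected $m$--manifold with non-empty boundary, $m\ge3$, and
let $G$ be a subgraph of $W^{(1)}$. Let $Y$ be an $(m-2)$--connected
complex, and let $f\colon\partial W\cup G\to Y$ satisfy
$[f|_{\partial W}]=0$. Then $f$ extends to a map $W\to Y^{(m-1)}$,
simplicial after a subdivision away from $\partial W\cup G$.
\end{lem}

\begin{proof}
Since $Y^{(m-1)}$ is $(m-2)$--connected, $f$ extends over $W^{(m-1)}$. Put
$\pi=\pi_{m-1}(Y^{(m-1)})$. The only obstruction \cite[\S4.3]{Ha} lies in
$H^m(W,\partial W\cup G;\pi)\cong\pi$, and equals the sum of the classes of
the boundaries of the chambers of $W$. The Hurewicz theorem identifies
$\pi$ with the group of $(m-1)$--cycles of $Y$, and this sum with
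$[f|_{\partial W}]=0$. Simplicial approximation finishes the proof.
\end{proof}

\begin{cor}\label{cor:dict}
Let $2\le k\le n$.
\begin{enumerate}
\item Every $k$--dimensional hypersurface satisfies
$\FillVol(\fh)=\Fill([\fh])$. In particular, volume zero implies filling
volume zero.
\item A connected $k$--diagram is realized by a sphere if $k\ge3$, and by a
closed surface with image equal to its support if $k=2$.
\item $(H_k)$ implies $(E_k)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) An extension of $\fh$ gives a chain with boundary $[\fh]$ whose mass is
at most the volume of the extension. Conversely, let $\partial c=[\fh]$.
Map $|c|$ disjoint simplices in the interior of $V$ onto the simplices of
$c$, and extend over the rest of $V$ by Lemma~\ref{lem:extend}.

(2) For $k=2$, glue the triangles along paired sides and refine. For
$k\ge3$, map disjoint simplices of $\mathbb S^k$ onto the chambers of the
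diagram, preserving orientations. For each edge of the diagram, join the
two simplices by an arc whose ends have the same image, and map the arc to
that vertex. Since $k\ge3$, the arcs can have disjoint interiors. Apply
Lemma~\ref{lem:extend} to the complement $W$ of the open simplices, with
$G$ the union of the arcs.

(3) Write $b$ as a diagram with $|b|$ chambers. Its components are loops if
$k=2$. By (2) they are realized by boundaries of handlebodies if $k=3$, and
by spheres if $k\ge4$. Fill them separately and use
$\sum a_i^p\le(\sum a_i)^p$ for $p\ge1$.
\end{proof}

\subsection{Estimates provided by a combing}

The first part of the next lemma is the usual cone inequality
\cite[Chapter 10]{ECH}.

\begin{lem}\label{lem:cone}
If $X$ has a bounded quasi-geodesic combing, there is $\kappa$ with the
following properties, for every $d\ge1$ and $1\le k\le n$.
\begin{enumerate}
\item A $k$--cycle $z$ whose support has diameter at most $d$ satisfies
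$\Fill(z)\le\kappa d|z|$. A loop of length $\ell$ bounds a disk of area at
most $\kappa\ell^2$.
\item If $k\ge3$, a connected $k$--diagram whose support has diameter at
most $d$ is realized by a sphere of diameter at most $\kappa d$.
\end{enumerate}
\end{lem}

\begin{proof}
For each tuple $(y_0,\dots,y_j)$ of vertices, $j\le n+1$, choose a map
$\Delta^j\to X^{(j)}$ with these vertices, simplicial on a subdivision.
Since $X$ is $n$--connected, induction on $j$ lets us make these maps
compatible with faces, equivariant under the deck group, and affine when
the $y_i$ lie in a common simplex. Tuples of bounded diameter form finitely
many orbits, so their maps have bounded volume and diameter.

Let $Y$ be the support in question and $x$ a vertex of it. Take an integer
$T=O(d)$ with $T\ge T_{xy}$ for all vertices $y$ of $Y$. Triangulate
$X^{(n)}\times[0,T]$ by the standard prisms, with vertices $(y,t)$,
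$t\in\Z$. Send $(y,t)$ to a vertex nearest to $q_{xy}(t)$, and extend using
the chosen maps. Adjacent vertices have images at bounded distance. We
obtain a homotopy from the constant map $x$ to a cellular map $p$, which is
the identity on $Y$ and has image of diameter $O(d)$. The track of each
simplex has volume $O(d)$.

The track of the cycle, or of the loop, proves (1). For (2), compose the
sphere from Corollary~\ref{cor:dict}(2) with $p$. This changes nothing on
the chambers and arcs, and $W$ is still mapped to $X^{(k-1)}$. Now
approximate simplicially, relative to $\partial W\cup G$, inside the
smallest subcomplex containing the image of $W$.
\end{proof}

\section{Reduction to round unfolded spheres}\label{sec:round}

In this section $2\le k\le n$.

\subsection{Cutting and capping}

\begin{defn}
Let $U$ be a non-empty connected set of chambers of a $k$--diagram
$\Gamma$. A \emph{cut along $U$} consists of
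\begin{itemize}
\item a \emph{cap}: a family $C$ of oriented $k$--simplices with
$\partial[C]=\partial[U]$;
\item a \emph{piece}: a diagram $P$ with chambers $U\sqcup(-C)$, which
keeps the pairings between chambers of $U$;
\item a \emph{remainder}: a diagram with chambers
$(\Gamma\setminus U)\sqcup C$.
\end{itemize}
We require that
\begin{align}
|C|&\le D\per(U)^{k/(k-1)},\label{eq:c1}\\
|S|&\le D\per(S)^{k/(k-1)}\quad\text{for all connected }S\subset-C,
\label{eq:c2}
\end{align}
where \eqref{eq:c1} is computed in $\Gamma$ and \eqref{eq:c2} in $P$.
\end{defn}

\begin{lem}\label{lem:cuts}
\begin{enumerate}
\item Under $(E_k)$ there is a cut along every $U$.
\item Suppose that $k=2$, that loops of length $\ell$ bound disks of area
at most $D\ell^2$, and that $\Gamma$ is dual to a disjoint union of
spheres. Then the cut can be made by partitioning one of these spheres into
spheres. One contour is dual to $P$ and maps all its vertices into
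$\supp P$. The other contours and the untouched spheres are together dual
to the remainder.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $C$ list the simplices of a chain of least mass with boundary
$\partial[U]$, and complete the pairings in any way. Then \eqref{eq:c1} is
$(E_k)$. If $S$ violated \eqref{eq:c2}, replacing it by a least filling of
$\partial[S]$ would lower the mass of the cap.

(2) Apply refinement (b). Let $\Sigma(U)$ be the union of the central
triangles and rectangles met by $U$ and by the corridors between its
chambers; a rectangle is included only if a corridor crosses it. This is a
connected subsurface of one sphere, mapped into $\supp U$. Exactly
$\per(U)$ of its boundary edges are not collapsed, and each is a side of a
chamber of $U$.

The boundary circles of $\Sigma(U)$ span disjoint disks in the $3$--ball,
which divide it into balls. Map each disk to $X$ with least area. By van
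Kampen's lemma \cite{Br}, least area is attained by a van Kampen diagram,
thickened with collapsed triangles. So we may assume that each vertex of a
disk is mapped into its boundary loop or into one of its non-collapsed
triangles. These triangles form the cap, and \eqref{eq:c1} holds. The
contour dual to $P$ is $\Sigma(U)$ together with the disks.

A corridor that leaves a disk ends at a chamber of $U$. Hence a connected
$S\subset-C$ lies in one disk, and so does $\Sigma(S)$. The outer boundary
circle of $\Sigma(S)$ has length at most $\per(S)$ and bounds a subdisk
containing $S$. This subdisk has least area, which gives \eqref{eq:c2}.
\end{proof}

\subsection{Partition into round unfolded spheres}\label{sec:partition}

Given $\varepsilon>0$, fix $\theta\in(0,3^{-k}]$ and then
$\lambda\in(0,1]$ so small that
\[
\frac{1+\theta}{1-\theta}\le1+\varepsilon,\qquad
D\big((k+1)2^k\lambda\big)^{k/(k-1)}\le\theta\lambda .
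\]
A ball $B(v,r)$ of integer radius, in any $k$--diagram, is \emph{thin} if
$|B(v,r)|<\lambda r^k$. It is \emph{critical} if it is not thin but
$B(v,r+1)$ is. Balls of radius $0$ or $1$ are never thin, so critical balls
have $r\ge1$. Since balls are non-empty, for real $s\ge0$ we have
\begin{equation}\label{eq:floor}
|B(v,s)|\ge\max\{1,\lambda\lfloor s\rfloor^k\}\ge\lambda(s/2)^k
\quad\text{if }B(v,\lfloor s\rfloor)\text{ is not thin.}
\end{equation}

If $U=B(v,r)$ is critical, fewer than
$\lambda((r+1)^k-r^k)\le2^k\lambda r^{k-1}$ chambers are at distance $r+1$
from $v$. Each has $k+1$ faces, so by the choice of $\lambda$,
\begin{equation}\label{eq:key}
D\per(U)^{k/(k-1)}\le\theta\lambda r^k\le\theta|U| .
\end{equation}

\begin{lem}[cutting off a critical ball]\label{lem:piece}
Consider any cut along a critical ball $U=B_\Gamma(v,r)$.
\begin{enumerate}
\item We have $|C|\le\theta|U|$ and $P=B_P(v,2r)$.
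\item If no ball $B_\Gamma(w,t)$ with $\dist_\Gamma(v,w)+t\le r$ is thin,
then $P$ is $8\lambda^{-1/k}$--regular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:c1} and \eqref{eq:key},
$|C|\le\theta\lambda r^k\le\theta|U|$. No ball of $P$ contained in $-C$ is
thin: otherwise a smaller concentric ball $S$ would be critical, and
\eqref{eq:c2} and \eqref{eq:key} would give $|S|\le\theta|S|$. Since
$|C|<\lambda r^k$, it follows that $-C$ contains no ball of radius $r$. So
every chamber of $P$ is within $r$ of $U$, and within $2r$ of $v$.

(2) Let $y\in P$ and $s\le\diam P\le4r$, and put
$t=\lfloor s/4\rfloor\le r$. If $B_P(y,t)\subset-C$, this ball has at least
$\lambda t^k$ chambers, as we have just seen. If not, it contains a chamber
of $U$. From there, walk towards $v$ along a geodesic of $\Gamma$ for $t$
steps, or until $v$ is reached. We arrive at a chamber $w$ with
$\dist_\Gamma(v,w)+t\le r$. The ball $B_\Gamma(w,t)$ is not thin, and it
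lies in $U$, hence in $B_P(y,3t)$. In both cases
$|B_P(y,s)|\ge\max\{1,\lambda t^k\}\ge\lambda(s/8)^k$.
\end{proof}

\begin{prop}[decomposition into regular diagrams]\label{prop:dec}
Assume $(E_k)$. There is $\eta=\eta(k,D,\varepsilon)$ such that every
non-empty $k$--diagram $\Gamma$ is reduced to the empty diagram by finitely
many cuts, whose pieces $P_1,\dots,P_m$ are $\eta$--regular and satisfy
\[
\sum|P_i|\le(1+\varepsilon)|\Gamma|,\qquad
\supp P_i\subset\nn_R(\supp\Gamma),\quad R=\varepsilon|\Gamma|^{1/k}.
\]
At each stage only the set $U$ is prescribed, and any cut along it may be
used.
\end{prop}

\begin{proof}
For a $k$--simplex $\sigma$ of $X$ put
\[
\rho(\sigma)=R-\max\{\dist(x,\supp\Gamma):x\text{ a vertex of }\sigma\}.
\]
In any diagram, $\rho$ differs by at most $1$ on adjacent chambers. The
\emph{weight} of a set of chambers is the sum of $\rho^{-k}$ over it. We
maintain the following condition on the current remainder:
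\[
(*)\qquad\rho>0\text{ on all chambers, and the total weight is at most }
\varepsilon^{-k}.
\]
It holds for $\Gamma$, where $\rho=R$. Call a ball $B(v,r)$ \emph{safe} if
$4r\le\rho(v)$.

\medskip
\textsc{Case 1.} \emph{Some safe ball is thin.} Choose one of least radius,
say $B(v,r+1)$, and cut along $U=B(v,r)$. If $\dist(v,w)+t\le r$, then
$4t\le\rho(v)-\dist(v,w)\le\rho(w)$. So $B(w,t)$ is safe, and by minimality
it is not thin. In particular $U$ is critical, and both parts of
Lemma~\ref{lem:piece} apply. Since $P=B_P(v,2r)$, the values of $\rho$ on
$P$ lie between $\rho(v)/2$ and $3\rho(v)/2$. Thus $\rho>0$ on $C$, and the
weight of $C$ is at most $3^k\theta\le1$ times that of $U$. Condition $(*)$
is preserved.

\medskip
\textsc{Case 2.} \emph{No safe ball is thin.} Cut along a connected
component $U$. Then $C$ is empty, $P=U$, and $(*)$ is preserved. We check
that $P$ is regular.

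By \eqref{eq:floor}, each ball $B(y,\rho(y)/4)$ has at least
$\lambda(\rho(y)/8)^k$ chambers, and $\rho\le5\rho(y)/4$ on it. Its weight
is therefore at least $\lambda/10^k$. By $(*)$, at most
$N=\lceil10^k/(\lambda\varepsilon^k)\rceil$ such balls can be pairwise
disjoint.

Let $v\in P$ and $d=\lceil\rho(v)\rceil$. Suppose that $P$ has a chamber at
distance at least $4^Nd$ from $v$. Then it has chambers $y_0,\dots,y_N$ at
distances $4^jd$ from $v$. As $\rho(y_j)\le2\cdot4^jd$, the ball
$B(y_j,\rho(y_j)/4)$ lies at distance between $\frac124^jd$ and
$\frac324^jd$ from $v$. These $N+1$ balls are disjoint, a contradiction.
Hence $\diam P\le2\cdot4^Nd$.

For $s\le\diam P$, the number $s'=s/(16\cdot4^N)$ is at most $d/8$, so
$B(v,\lfloor s'\rfloor)$ is safe. By \eqref{eq:floor},
$|B(v,s)|\ge\lambda(s'/2)^k$. Thus $P$ is $\eta$--regular for
$\eta=32\cdot4^N\lambda^{-1/k}$, a value that also covers Case 1.

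\medskip
In both cases the remainder loses at least $(1-\theta)|U|>0$ chambers,
while $|P|\le(1+\theta)|U|$. So the process ends, and
$\sum|P_i|\le\frac{1+\theta}{1-\theta}|\Gamma|$. Finally, $\rho>0$ on every
piece, which is the assertion about supports.
\end{proof}

\begin{thm}\label{thm:main}
Assume $(H_k)$. For each $\varepsilon>0$ there is $\eta>0$ such that any
$k$--sphere $\fh$ of positive volume has a partition into spheres
$\fh_1,\dots,\fh_m$ and hypersurfaces of volume and filling volume zero,
where
\begin{enumerate}
\item $\sum_i\Vol(\fh_i)\le(1+\varepsilon)\Vol(\fh)$;
\item $\supp\fh_i$ lies in $\nn_R(\fh)$, for
$R=\varepsilon\Vol(\fh)^{1/k}$;
\item $\diam(\supp\fh_i)\le\eta\Vol(\fh_i)^{1/k}$;
\item $\Vol(\fh_i(v,r))\ge\min\{\Vol(\fh_i),(r/\eta)^k\}$ for all $r\ge1$
and all vertices $v$ of non-collapsed chambers.
\end{enumerate}
If $k=2$, all contours are spheres lying entirely in $\nn_R(\fh)$. If
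$k=2$, or if $X$ has a bounded quasi-geodesic combing, the $\fh_i$ are
$\eta$--round.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:dict}(3), Proposition~\ref{prop:dec} applies to the
dual diagram of $\fh$. It suffices to find a partition in which spheres
$\fh_i$ realize the pieces $P_i$ and the other contours have volume zero.
Then (1)--(4) follow, with a larger $\eta$, from the proposition,
\eqref{eq:round} and Lemma~\ref{lem:shape}. The other contours have filling
volume zero by Corollary~\ref{cor:dict}(1).

For $k=2$, enlarge $D$ if necessary and use the cuts of
Lemma~\ref{lem:cuts}(2). They build the partition one step at a time, and
all its contours are spheres. The vertices of $\fh_i$ are mapped into
$\supp P_i$, so $\fh_i$ is round. Every vertex of every contour is mapped
into the image of $\fh$ or into some $\supp P_i$, hence into $\nn_R(\fh)$.

For $k\ge3$, realize $P_i$ by a sphere $\fh_i$, using
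Corollary~\ref{cor:dict}(2). If there is a combing, use
Lemma~\ref{lem:cone}(2) instead, so that $\fh_i$ is round. Refine $\fh$ and
the $\fh_i$ so that their non-collapsed chambers are pairwise disjoint.
Take disjoint balls $V_1,\dots,V_m$ in the interior of the ball $V$, and
regard $\fh_i$ as a map on $\partial V_i$.

The cuts match all these chambers in pairs. A chamber of $\fh$ occurs in
exactly one piece. A simplex of a cap occurs in the piece that it closes
up and, with the opposite orientation, in exactly one later piece. Join
matched chambers by disjoint tubes $\Delta^k\times[0,1]$ in the complement
of the $V_i$. This is possible because the complement is connected, of
dimension at least $4$, and the orientations agree. Map each tube to $X$
through its projection to $\Delta^k$, and add it to a ball $V_i$ at one of
its ends. Each $V_i$ remains a ball, and its contour is a refinement of
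$\fh_i$.

The closure $V_0$ of the rest of $V$ is a connected manifold, and all
chambers of $\partial V_0$ are collapsed. Each $P_i$ contains a chamber of
$\fh$ or of an earlier cap, so the tubes link every $\partial V_i$ to
$\partial V$. Hence $\partial V_0$ is connected, and it carries the one
remaining contour.
\end{proof}

\subsection{Filling estimates deduced from the partition}

The next two statements contain Theorems 4.8 and 4.14 of \cite{BD1}.

\begin{thm}\label{thm:FF}
Let $X$ have a bounded quasi-geodesic combing.
\begin{enumerate}
\item {\rm(Federer--Fleming inequality.)} For $1\le k\le n$ there is $B_k$
such that $\Iso_V(x)\le B_kx^{k+1}$ for all $V$ of dimension $k+1$. This
includes balls and, for $k=2$, all handlebodies.
\item For $2\le k\le n$ there is $\eta$ with the following property. Let
$\alpha\in[k,k+1)$. If, for all $x$, the $\eta$--round $k$--spheres of
volume at most $Ax^k$ have filling volume at most $Bx^\alpha$, then
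$\Iso_k(x)\le3Bx^\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Lemma~\ref{lem:cone}(1) gives the case $k=1$, hence $(E_2)$. Assume
$(E_k)$, and write a $k$--cycle $z$ as a diagram with $|z|$ chambers. Apply
Proposition~\ref{prop:dec} with $\varepsilon=1$ and cone off the pieces. By
\eqref{eq:round},
\[
\Fill(z)\le\kappa(\eta+1)\sum|P_i|^{1+1/k}
\le\kappa(\eta+1)(2|z|)^{1+1/k}.
\]
This is $(E_{k+1})$, and Corollary~\ref{cor:dict}(1) turns it into the
bound on $\Iso_V$.

(2) By (1), Theorem~\ref{thm:main} applies. With $\varepsilon=1$ and
$\Vol(\fh)\le Ax^k$, it gives
\[
\FillVol(\fh)\le B\sum\big(\Vol(\fh_i)/A\big)^{\alpha/k}
\le2^{\alpha/k}Bx^\alpha\le3Bx^\alpha.\qedhere
\]
\end{proof}

\begin{rmk}
For (1) alone, even the weights and the choice of a smallest ball can be
dropped. Grow a ball around any chamber until it is critical, cut along it,
and repeat. By Lemma~\ref{lem:piece}(1), each piece has diameter at most
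$4r$ and at least $\lambda r^k$ chambers, which is all that coning
requires.
\end{rmk}

\begin{thm}\label{thm:unfolded}
Let $X$ have a bounded quasi-geodesic combing and let $\alpha\ge k\ge2$.
Let $\eta,\varepsilon,\delta>0$ satisfy
$\varepsilon\delta^k<2\cdot12^kA$. There is $K$ for which the following
hold.
\begin{enumerate}
\item Suppose that, for all $x$, the filling volume is at most $Bx^\alpha$
on $k$--spheres that have volume at most $Ax^k$, are $\eta$--round, and are
$\varepsilon$--unfolded at scale $\delta x$. Then
$\Iso_k(x)\le KBx^\alpha$.
\item If $k=2$ and the same is assumed of closed surfaces of every genus,
then $\Iso_V(x)\le KBx^\alpha$ for all handlebodies $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Vol(\fh)\le Ax^k$. In case (1), apply Theorem~\ref{thm:main}. In case
(2), apply Proposition~\ref{prop:dec} to the dual diagram and realize the
pieces by surfaces, using Corollary~\ref{cor:dict}(2). Either way
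$[\fh]=\sum[\fh_i]$ and $\sum\Vol(\fh_i)\le2\Vol(\fh)$, where the $\fh_i$
are $\eta_0$--round and satisfy Theorem~\ref{thm:main}(4) with a fixed
constant $\eta_0$.

It remains to adjust the constants. The boundary of the
$(k+1)$--dimensional cross-polytope folds onto a $k$--simplex by
identifying antipodal vertices. Substitute this boundary, with one facet
removed, for each non-collapsed chamber of $\fh_i$. The image and the cycle
do not change. The volume, and the lower bound in (4), are multiplied by
$2^{k+1}-1$. By repeating this we obtain $\fh_i'$, for which they are
multiplied by a fixed number
$M>\eta_0^k\max\{\eta^{-k},\varepsilon\}$.

Define $x_i$ by $\Vol(\fh_i')=Ax_i^k$. Then $\fh_i'$ is $\eta$--round, and
for $1\le r\le\delta x_i$,
\[
\Vol(\fh_i'(v,r))\ge\min\{Ax_i^k,\,M(r/\eta_0)^k\}
>\frac{\varepsilon r^k}{2\cdot12^k}.
\]
So the hypothesis applies to $\fh_i'$. Since $\sum x_i^k\le2Mx^k$,
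Corollary~\ref{cor:dict}(1) gives
$\FillVol(\fh)\le B\sum x_i^\alpha\le(2M)^{\alpha/k}Bx^\alpha$.
\end{proof}

\section{The position of collapsed chambers}\label{sec:example}

We show that round contours cannot always be kept entirely inside
$\nn_R(\fh)$, even if there is a combing and the contours need not be
spheres. Nothing above depends on this section.

Let $X$ be $\R^N$, triangulated by the hyperplanes $x_i\in\Z$ and
$x_i-x_j\in\Z$. It covers a triangulated torus, and straight lines give a
combing. So it satisfies $(H_k)$, by Theorem~\ref{thm:FF}.

\begin{prop}\label{prop:example}
For $N$ large there is $\varepsilon>0$ with the following property. For all
$\eta$ and $K$ there are $4$--spheres $\fh$ in $X$, of arbitrarily large
volume, with no partition whose contours of positive volume are
$\eta$--round, have total volume at most $K\Vol(\fh)$, and lie entirely in
$\nn_R(\fh)$, where $R=\varepsilon\Vol(\fh)^{1/4}$.
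\end{prop}

\begin{proof}
Triangulate the union of $\CP^2$ and a cone on $\CP^1\subset\CP^2$, and
embed it as a subcomplex of one simplex of $\R^{N-1}$. Dilate by a large
integer $t$. We obtain subcomplexes $Q\cong\CP^2$ and $Q_1\cong\CP^1$, and
a cone $Q_2$ on $Q_1$. Here $Q$ has $ct^4$ chambers and is a retract of its
Euclidean $c't$--neighbourhood, with $c$ and $c'$ independent of $t$. For a
large integer $H$ consider the subcomplex
\[
Y=(Q\times\{0\})\cup(Q_1\times[0,H])\cup(Q_2\times\{H\})\subset X .
\]
It is homotopy equivalent to $\mathbb S^4$, and its only $4$--simplices are
those of $Q$. The proof of Corollary~\ref{cor:dict}(2), carried out in $Y$,
gives a sphere $\fh$ in $Y$ with $[\fh]=[Q]$ and $\Vol(\fh)=ct^4$.

Fix $\varepsilon$ small in terms of $c$, $c'$ and $N$. If $t$ is large and
$H$ is much larger, then the part of $\nn_R(\fh)$ below height $H/2$
projects into the $c't$--neighbourhood of $Q$, and so retracts to $Q$.

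Suppose that a partition as in the statement exists. The diameters of its
contours of positive volume add up to at most $\eta Kct^4$, a bound
independent of $H$. For large $H$, some horizontal hyperplane at a height
in $(0,H/2)$ therefore misses all of them. The cycles of the contours below
it add up to $[Q]$. After the retraction, one of these contours gives a map
of odd degree from a closed hypersurface of $\R^5$ to $\CP^2$.

This degree is the self-intersection number of the pull-back of the
generator of $H^2(\CP^2;\Z)$. But a closed hypersurface of $\R^5$ is stably
parallelizable, hence spin, so its intersection form is even. This is a
contradiction.
\end{proof}

The proof uses only that the contours are defined on hypersurfaces of
$\R^5$ and that their cycles add up to $[\fh]$. It therefore applies also
to the partitions of \cite[Definition 3.6]{BD1}, in which a region is
allowed to touch itself.

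\begin{thebibliography}{BBFS}

\bibitem[AK]{AK} L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric
spaces}, Acta Math. \textbf{185} (2000), 1--80.

\bibitem[Aw]{Aw} B.~Awerbuch, \emph{Complexity of network
synchronization}, J. ACM \textbf{32} (1985), 804--823.

\bibitem[BBFS]{BBFS} N.~Brady, M.~Bridson, M.~Forester and K.~Shankar,
\emph{Snowflake groups, Perron--Frobenius eigenvalues and isoperimetric
spectra}, Geom. Topol. \textbf{13} (2009), 141--187.

\bibitem[BD1]{BD1} J.~Behrstock and C.~Dru\c{t}u, \emph{Combinatorial
higher dimensional isoperimetry and divergence}, J. Topol. Anal.,
doi:10.1142/S1793525319500225. Statements and numbering are those of
arXiv:1507.01518.

\bibitem[BD2]{BD2} J.~Behrstock and C.~Dru\c{t}u, \emph{Higher dimensional
divergence for mapping class groups}, arXiv:1305.2994.

\bibitem[Br]{Br} M.~Bridson, \emph{The geometry of the word problem},
Invitations to geometry and topology, Oxford Univ. Press, 2002, 29--91.

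\bibitem[ECH]{ECH} D.~Epstein, J.~Cannon, D.~Holt, S.~Levy, M.~Paterson and
W.~Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem[GP]{GP} F.~Gehring and B.~Palka, \emph{Quasiconformally
homogeneous domains}, J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Filling Riemannian manifolds},
J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Grf]{Grf} C.~Groft, \emph{Generalized Dehn functions II},
arXiv:0901.2317.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ.
Press, 2002.

\bibitem[VW]{VW} N.~Vikman and S.~Wenger, \emph{Filling Lipschitz spheres
in metric spaces}, arXiv:2611.05513.

\bibitem[We1]{We1} S.~Wenger, \emph{Isoperimetric inequalities of Euclidean
type in metric spaces}, Geom. Funct. Anal. \textbf{15} (2005), 534--554.

\bibitem[We2]{We2} S.~Wenger, \emph{A short proof of Gromov's filling
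inequality}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2937--2941.

\bibitem[We3]{We3} S.~Wenger, \emph{Compactness for manifolds and integral
currents with bounded diameter and volume}, Calc. Var. Partial Differential
Equations \textbf{40} (2011), 423--448.

\bibitem[We4]{We4} S.~Wenger, \emph{The asymptotic rank of metric spaces},
Comment. Math. Helv. \textbf{86} (2011), 247--275.

\bibitem[Wh]{Wh} B.~White, \emph{Mappings that minimize area in their
homotopy classes}, J. Differential Geom. \textbf{20} (1984), 433--446.

\bibitem[Ze]{Ze} E.~C.~Zeeman, \emph{Relative simplicial approximation},
Proc. Cambridge Philos. Soc. \textbf{60} (1964), 39--43.

\end{thebibliography}

\end{document}
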